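# A short proof of the PBW and Veronese theorems for idempotent braided sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Majid proved that the Yang–Baxter algebra of a finite left nondegenerate idempotent braided set is a PBW algebra with an explicit reduced Gröbner basis, and that its Veronese subalgebras are Yang–Baxter algebras of the same kind. We derive both theorems from one elementary lemma, using no outside results. The proof also gives a closed formula for the Veronese solutions, which determines the period of the sequence they form.

## 1. Statements

Let $K$ be a field and $X=\{x_1<\dots<x_n\}$. Words in $X$ are ordered by length and then lexicographically. Throughout, $(X,r)$ is a *left nondegenerate idempotent braided set*. This means that $r\colon X^2\to X^2$ satisfies
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23},\qquad r^2=r,$$
and that, writing $\lambda_x(y)$ for the first component of $r(x,y)$, each $\lambda_x$ is a permutation of $X$. Put
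$$e=x_1,\qquad L=\lambda_e .$$

Let $S$ be the monoid generated by $X$ with relations $xy=ab$ whenever $r(x,y)=(a,b)$. We write $u\sim v$ when two words are equal in $S$, and $S_d$ for the set of elements of length $d$. The *Yang–Baxter algebra* is the monoid algebra
$$A=A(X,r)=KS=K\langle X\rangle/I,$$
graded by length. Its $d$-th *Veronese subalgebra* is $A^{(d)}=\bigoplus_{m\ge0}A_{md}$.

The first theorem is the main structure theorem of [GM].

**Theorem A** ([GM, Theorem 3.5]). *Define $k_{ij}$ by $x_{k_{ij}}=L^{-1}\lambda_{x_i}(x_j)$, and let*
$$\Re=\{\,x_ix_j-x_1x_{k_{ij}} : 2\le i\le n,\ 1\le j\le n\,\}.$$

1. *$\Re$ generates $I$ and is its reduced Gröbner basis. Thus $A$ is a PBW algebra with PBW generators $x_1,\dots,x_n$.*
2. *$\Re$ consists of $n(n-1)$ linearly independent relations. Each word $x_ix_j$ with $i\ge2$ occurs in exactly one of them, and each word $x_1x_k$ occurs in exactly $n-1$.*
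3. *The normal basis of $A$ is $N=\{1\}\cup\{e^{d-1}x : d\ge1,\ x\in X\}$. Hence $\dim A_d=n$ for $d\ge1$, and the Hilbert series is $(1+(n-1)t)/(1-t)$.*

For the second theorem, recall the usual extension of $r$ to words [GM08]. In a word $uv$, move the first letter of $v$ leftwards across $u$ by $|u|$ successive applications of $r$ to adjacent positions. Move the second letter across the resulting block of length $|u|$, and so on. The final word is written $({}^uv)(u^v)$, where $|{}^uv|=|v|$ and $|u^v|=|u|$.

The *$d$-Veronese solution* is the map $r_d(u,v)=({}^uv,u^v)$ on $S_d\times S_d$. Transporting it along the bijection $X\to S_d$, $x\mapsto e^{d-1}x$, gives the *Veronese prolongation* $r^{(d)}\colon X^2\to X^2$.

**Theorem B.** *Let $d\ge1$.*

1. *The map $r_d$ is well defined, and $(X,r^{(d)})$ is a left nondegenerate idempotent braided set.*
2. *The assignment $x_i\mapsto e^{d-1}x_i$ defines an isomorphism $A(X,r^{(d)})\to A^{(d)}$ of PBW algebras. It identifies the ordered generators, the reduced Gröbner bases and the normal bases.*
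3. *Explicitly,*
$$r^{(d)}=(\mathrm{id}\times L^{1-d})\circ r\circ(\mathrm{id}\times L^{d-1}).$$

Parts 1 and 2 are due to Gateva-Ivanova and Majid [GM, §6.2 and Theorem 6.8]. I have not found part 3 in the literature.

## 2. Earlier proofs and what is new

The case $r(x,y)=(f(y),y)$ was treated in [CJKVV] and [GM23]. In the general case, the essential point of Theorem A is that the $n$ words $e^{d-1}x$ remain distinct in $S$. I know of three routes to this in the literature.

- **The derived monoid.** One constructs a second monoid, an action of $S$ on it by automorphisms, and a bijective 1-cocycle from $S$ to it [JKV, CJV]. For idempotent $r$, an element of the derived monoid is determined by its length and last letter [CJKVV, §2], so $S$ is left cancellative. The proof in [GM] imports this cancellativity and combines it with three lemmas on $r$-orbits, a general presentation result and the Diamond Lemma.
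- **A check in degree three.** As an alternative, [GM] indicates a verification of 36 cases, again followed by the Diamond Lemma.
- **The 0-Hecke monoid.** Lebed [Le, Proposition 2.3] obtains normal forms for any idempotent braiding from the absorbing property of the longest element of the 0-Hecke monoid; see also [DG]. Counting these normal forms gives $|S_d|=n$.

For Theorem B, [GM] also uses the braided monoid theorem of [GM08], six matched-pair identities with an induction on $d$, and general theorems on Veronese subalgebras from [PP].

**What is new** is a proof that needs none of these tools, together with Theorem B(3) and Corollary 1 below. We attach a single letter to each word and check directly that the defining relations preserve it. The check uses only the first components of the braid relation and of $r^2=r$. The same letter then computes $r_d$ for every $d$, without an induction on $d$.

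This letter is implicit in earlier work. It is the last letter of the image of the word under the cocycle (the "guitar map"), and the first letter of Lebed's normal form. The statement of our lemma can therefore be extracted from either theory. The simplification is that this one letter suffices and can be handled on its own. Formula (3) below is from [SV, Lemma 2.1], and the map $(p,q)\mapsto(q,q)$ in §5 is the derived solution, as in [CJKVV]. Everything we use is proved here.

## 3. The value of a word

For a word $u=y_1\cdots y_m$, let $\lambda_u=\lambda_{y_1}\cdots\lambda_{y_m}$. This is a permutation of $X$, and is the identity if $u$ is empty. Define the *value* of a nonempty word to be the letter
$$[y_1\cdots y_d]=\lambda_{y_1}\cdots\lambda_{y_{d-1}}(y_d).$$
Thus, for $v$ nonempty,
$$[uv]=\lambda_u[v]. \tag{1}$$

**Lemma.** *Two words of length $d\ge1$ are equal in $S$ if and only if they have the same value. Each is equal in $S$ to exactly one word $e^{d-1}z$ with $z\in X$.*

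*Proof.* Let $r(x,y)=(a,b)$. The first components of the braid relation and of $r^2=r$ say that
$$\lambda_a\lambda_b=\lambda_x\lambda_y,\qquad \lambda_a(b)=a=\lambda_x(y). \tag{2}$$
Hence replacing a subword $xy$ by $ab$ preserves the value: use the second identity if $xy$ ends the word, and the first otherwise. So words that are equal in $S$ have the same value.

The second identity also shows that
$$r(x,y)=\bigl(a,\lambda_a^{-1}(a)\bigr),\qquad a=\lambda_x(y). \tag{3}$$
In particular $r(x,y)$ depends only on $\lambda_x(y)$. Therefore $r(x,y)=r(e,y')$ for $y'=L^{-1}\lambda_x(y)$, and so
$$xy\sim ey'. \tag{4}$$
Applying (4) from left to right turns any word $w$ of length $d$ into a word $e^{d-1}z$. Since the value is preserved, $[w]=L^{d-1}(z)$. Thus $z$ is unique and depends only on $[w]$. ∎

In particular, the value is a bijection $S_d\to X$ for each $d\ge1$.

## 4. Proof of Theorem A

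By the Lemma, $N$ is a set of representatives for $S$, hence a basis of $A$. This gives the dimensions and the Hilbert series.

The elements of $\Re$ are exactly the nontrivial relations (4), so $\Re\subseteq I$. These relations alone turn every word into a word of $N$. Thus $N$ spans $K\langle X\rangle/(\Re)$ and is independent modulo $I$, which forces $I=(\Re)$.

The leading words of $\Re$ are the $x_ix_j$ with $i\ge2$. The words containing none of them are precisely those of $N$. In each length, the words of $N$ are smaller than all other words. So a homogeneous polynomial whose leading word lies in $N$ involves only words of $N$, and cannot lie in $I$. As $I$ is homogeneous, the leading word of every nonzero element of $I$ contains a leading word of $\Re$. Hence $\Re$ is a Gröbner basis, with normal words $N$.

Each leading word occurs only once in $\Re$, and all words in $\Re$ have length two. So $\Re$ is reduced and linearly independent. Finally, $j\mapsto k_{ij}$ is a permutation for each of the $n-1$ indices $i\ge2$, so each $x_1x_k$ occurs $n-1$ times. ∎

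## 5. Proof of Theorem B

Let $u,v$ be words of length $d$, and put $a={}^uv$ and $b=u^v$. Moving letters uses only defining relations, so $ab\sim uv$.

Write $v=v'y$ with $y\in X$. Just before $y$ is moved, the word has the form $a'b'y$, with $|b'|=d$ and $a'b'y\sim uv$. Moving $y$ across $b'$ turns it into $\lambda_{b'}(y)$, so $a=a'\,\lambda_{b'}(y)$. Hence $[a]=\lambda_{a'}\lambda_{b'}(y)=[a'b'y]$. By the Lemma,
$$[a]=[ab]=[uv]. \tag{5}$$

**Part 1.** By the Lemma and (1), a pair $(u,v)\in S_d^2$ is determined by its coordinates $([u],[uv])$: the first determines $u$, and then $[v]=\lambda_u^{-1}[uv]$ determines $v$. Equation (5) says that $r_d$ is well defined and acts on these coordinates by
$$(p,q)\mapsto(q,q).$$
So $r_d$ is idempotent. It is left nondegenerate because $[{}^uv]=\lambda_u[v]$.

Likewise, a triple $(u,v,w)\in S_d^3$ is determined by $(p,q,s)=([u],[uv],[uvw])$. By (5) and (1),
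$$r_d\times\mathrm{id}\colon (p,q,s)\mapsto(q,q,s),\qquad
\mathrm{id}\times r_d\colon (p,q,s)\mapsto(p,s,s).$$
Both sides of the braid relation therefore send $(p,q,s)$ to $(s,s,s)$.

**Part 2.** Since $ab\sim uv$, the assignment $x\mapsto e^{d-1}x$ respects the defining relations of $A(X,r^{(d)})$. It therefore defines a homomorphism to $A^{(d)}$, which sends
$$e^{m-1}x\longmapsto e^{md-1}x .$$
By Theorem A, applied to $r^{(d)}$ and to $r$, it maps a basis bijectively onto a basis. So it is an isomorphism.

It sends $x_1<\dots<x_n$ to the normal words $e^{d-1}x_1<\dots<e^{d-1}x_n$. The two algebras thus have the same ideal of relations on these ordered generators, and hence the same reduced Gröbner basis and normal basis.

**Part 3.** Let $r^{(d)}(x,y)=(z,t)$ and $T=L^{d-1}$. Take $u=e^{d-1}x$ and $v=e^{d-1}y$, so that $a\sim e^{d-1}z$ and $b\sim e^{d-1}t$. Then (5) reads
$$T(z)=T\lambda_zT(t)=T\lambda_xT(y).$$
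So $z=\lambda_x(Ty)$ and $Tt=\lambda_z^{-1}(z)$. By (3), this says that $(z,Tt)=r(x,Ty)$. ∎

## 6. Two consequences

Question 6.12(2) of [GM] asks after how many steps the sequence $r=r^{(1)},r^{(2)},\dots$ returns to $r$, and how many distinct solutions it contains. We compare solutions as maps on $X^2$, as in the example following that question.

**Corollary 1.** *Both numbers equal the order of the permutation $L=\lambda_{x_1}$.*

*Proof.* By Theorem B(3), $r^{(d)}$ depends on $d$ only through $L^d$. Conversely, the left action of $e$ for $r^{(d)}$ is $L^d$. Hence $r^{(d)}=r^{(d')}$ if and only if $L^d=L^{d'}$. ∎

For $r(x,y)=(f(y),y)$, Theorem B(3) gives $r^{(d)}(x,y)=(f^d(y),y)$, as in [GM, Lemma 6.10]. In [GM, Example 6.9], $L$ is a transposition, which explains the period two computed there.

The Segre theorem [GM, Theorem 6.17] also follows directly. Let $(Y,s)$ be a second finite left nondegenerate idempotent braided set, with least letter $e'$. Let $r*s$ be the componentwise solution on $X\times Y$, ordered lexicographically.

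**Corollary 2.** *The assignment $(x,y)\mapsto x\otimes y$ defines an isomorphism from $A(X\times Y,r*s)$ onto the Segre product $\bigoplus_m A(X,r)_m\otimes A(Y,s)_m$. In particular, the Segre product is PBW on the generators $x\otimes y$.*

*Proof.* The hypotheses on $r*s$ hold componentwise, and the assignment respects the defining relations. It sends $(e,e')^{m-1}(x,y)$ to $e^{m-1}x\otimes (e')^{m-1}y$. By Theorem A, it maps a basis bijectively onto a basis. ∎

## References

Statement numbers refer to the arXiv versions.

- **[CJKVV]** I. Colazzo, E. Jespers, Ł. Kubat, A. Van Antwerpen, C. Verwimp, *Finite idempotent set-theoretic solutions of the Yang–Baxter equation*, arXiv:2212.07361.
- **[CJV]** F. Cedó, E. Jespers, C. Verwimp, *Structure monoids of set-theoretic solutions of the Yang–Baxter equation*, arXiv:1912.09710.
- **[DG]** P. Dehornoy, Y. Guiraud, *Quadratic normalisation in monoids*, arXiv:1504.02717.
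- **[GM]** T. Gateva-Ivanova, S. Majid, *Quadratic algebras and idempotent braided sets*, arXiv:2409.02939.
- **[GM08]** T. Gateva-Ivanova, S. Majid, *Matched pairs approach to set theoretic solutions of the Yang–Baxter equation*, J. Algebra 319 (2008), 1462–1529.
- **[GM23]** T. Gateva-Ivanova, S. Majid, *Quadratic algebras associated to permutation idempotent solutions of the YBE*, arXiv:2308.11427.
- **[JKV]** E. Jespers, Ł. Kubat, A. Van Antwerpen, *The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang–Baxter equation*, arXiv:1812.02026.
- **[Le]** V. Lebed, *Cohomology of idempotent braidings, with applications to factorizable monoids*, arXiv:1607.08081.
- **[PP]** A. Polishchuk, L. Positselski, *Quadratic Algebras*, University Lecture Series 37, American Mathematical Society, 2005.
- **[SV]** D. Stanovský, P. Vojtěchovský, *Idempotent solutions of the Yang–Baxter equation and twisted group division*, arXiv:2002.02854.
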